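# Rota's standard model is free for Lie, pre-Lie and Poisson algebras and for groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rota proved that generic sequences, with the partial sum operator, generate a free commutative Rota–Baxter algebra. Ebrahimi-Fard, Gracia-Bondía and Patras proved the associative analogue on one generator. We prove the theorem for a class of varieties containing associative algebras and all Schreier varieties, among them Lie and pre-Lie algebras. We also prove it for Poisson algebras and, with partial products, for groups. In characteristic zero it fails for every variety of associative algebras with nonzero product except the two known ones. As a consequence of the group case, free Rota–Baxter groups and free skew braces are residually finite and have word problems solvable in polynomial time.

## 1. Results

### 1.1 Setting

An *algebra* is a vector space over a field $K$ with finitely many bilinear products. No unit is assumed. Varieties $\mathcal V$ are assumed *homogeneous*: $C\in\mathcal V$ implies $C\otimes K[t]\in\mathcal V$. This is automatic if $K$ is infinite or the identities are multilinear, and it holds for Lie algebras over every field. It ensures that free objects, and coproducts of graded algebras, carry the obvious gradings. We write $\mathcal V\langle X\rangle$ for the free algebra and $*$ for the coproduct.

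A *Rota–Baxter (RB) operator* of weight $\theta$ is a linear map satisfying, for each product,
$$R(a)R(b)=R\big(R(a)b+aR(b)+\theta ab\big).\tag{1}$$
After rescaling, $\theta\in\{0,1\}$. Let $F$ be the free RB $\mathcal V$-algebra on a set $X$.

Let $B$ be the free $\mathcal V$-algebra on letters $x_j$, where $x\in X$ and $j\ge1$. Let $B_n$ be its subalgebra generated by the letters with $j\le n$. The two standard models are as follows.

* **Weight 1.** Take sequences in $B$, with pointwise products and $\rho(a)_n=a_1+\dots+a_{n-1}$. Identify $x\in X$ with $(x_1,x_2,\dots)$.
* **Weight 0, in characteristic 0.** Grade $B$ by the sum of the subscripts and complete it. Let $\rho$ divide the $m$-th component by $m$; this is the operator $\int dt/t$. Identify $x$ with $\sum_jx_j$.

In both cases $\rho$ is an injective RB operator. The *standard algebra* $\mathcal R$ is the RB subalgebra generated by $X$. It is free on $X$ exactly when the canonical surjection $\varphi:F\to\mathcal R$ is injective.

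An *RB group* [GLS] is a group with a map $R$ such that
$$R(g)R(h)=R(g\circ h),\qquad g\circ h:=gR(g)hR(g)^{-1}.\tag{2}$$
Then $\circ$ is a group law, and the $\circ$-inverse of $g$ is $R(g)^{-1}g^{-1}R(g)$. A *skew brace* is a set with two group laws satisfying $a\circ(bc)=(a\circ b)a^{-1}(a\circ c)$. Every RB group is a skew brace.

### 1.2 Previously known results

Freeness of the standard algebra is due to Rota [R] for commutative associative algebras. Guo and Keigher [GK] generalized that case. Dotsenko and Shadrin [DS, Appendix A] give a faithful rational-function model for it. The main theorem of [EGP] is freeness for associative algebras, with one generator, weight 1 and characteristic 0.

Bases of bracketed words are known for free RB algebras that are associative [EG], Lie [G1, QC] or Poisson [G2]. Such bases do not say whether summation satisfies further identities. I know of no freeness theorem for the standard model for Lie, pre-Lie or Poisson algebras, or for groups.

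Free RB groups are described by bracketed words in [GGLZ]. The words of the arXiv version are not unique normal forms: $R(x)^{-1}R(xR(x)yR(x)^{-1})$ and $R(y)$ are both admitted, and they are equal by (2). We do not use that description.

Orza [O] constructs free skew braces, and Letourmy [Le] constructs free commutative ones. Residual finiteness has been obtained for free *right nilpotent* skew braces [J]. That result is quoted from memory and is not used.

### 1.3 New results

Consider the following condition on $\mathcal V$.

> **(E)** For all finite sets $Z,Y$ and every finitely generated graded subalgebra $C\subseteq\mathcal V\langle Z\rangle$, the map $C*\mathcal V\langle Y\rangle\to\mathcal V\langle Z\sqcup Y\rangle$ is injective.

A variety is *Schreier* if subalgebras of its free algebras are free. Examples are Lie algebras (Shirshov, Witt) and all nonassociative algebras (Kurosh). In characteristic 0, pre-Lie algebras, Lie-admissible algebras and infinitely many other varieties are Schreier [DU].

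**Theorem A.** Let $X$ be any set.

1. If $\mathcal V$ satisfies (E), then $\mathcal R$ is free on $X$, in weight 1 over every field and in weight 0 in characteristic 0. Condition (E) holds for associative algebras, for commutative associative algebras, and for every Schreier variety.
2. For Poisson algebras, $\mathcal R$ is free on $X$ in weight 1 and characteristic 0.
3. Suppose $\mathcal R$ is free and the weight is 1. Let $f\in F$ be a linear combination of monomials, each containing $R$ at most $k$ times. Then $f=0$ if and only if $\varphi(f)_{k+1}=0$.

Part 1 contains the main theorem of [EGP]. Some hypothesis on $\mathcal V$ is necessary.

**Theorem B.** The following hold in both standard models.

1. Let $h(x^1,\dots,x^k)$ and $\mu(z,y^1,\dots,y^m)$ be multilinear polynomials that are not identities of $\mathcal V$. If $\mu(h,y)$ is an identity of $\mathcal V$, then $\mu(R(h),y)$ is a nonzero element of $\ker\varphi$.
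2. Let $\operatorname{char}K=0$, and let $\mathcal V$ be a variety of associative algebras not satisfying $xy=0$. Then $\mathcal R$ is free for every $X$ if and only if $\mathcal V$ consists of all associative algebras or of all commutative associative algebras.

For groups, let $\Gamma$ be the free group on the letters $x_j$. On sequences in $\Gamma$ put $\rho(a)_n=a_{n-1}\cdots a_1$. This is an RB operator (cf. [BG1]), since both sides of (2) satisfy the same recursion in $n$. Let $\mathcal G$ be the RB subgroup generated by the sequences $x=(x_1,x_2,\dots)$, for $x\in X$.

**Theorem C.** The group $\mathcal G$ is the free RB group on $X$, and both $(\mathcal G,\cdot)$ and $(\mathcal G,\circ)$ are free groups. A term with $k$ distinct subterms of the form $R(\cdot)$ equals $1$ in all RB groups if and only if the $(k+1)$-st entry of its value in $\mathcal G$ is $1$.

The position $k+1$ is optimal in Theorems A and C, because the first $k$ entries of $\rho^k(x)$ are trivial.

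**Corollary D.** For every prime $p$, free RB groups and free skew braces are residually finite of $p$-power order. Their word problems are solvable in deterministic polynomial time. Both groups of a free skew brace are free.

In particular, a law that holds in all finite skew braces holds in all skew braces.

We do not classify all nonassociative varieties, and we do not treat Poisson algebras in weight 0.

## 2. Proof of Theorem A, parts 1 and 3

Each element involves finitely many generators, so we may take $X$ finite. Grade $F$ and $\mathcal R$ by giving the generators degree 1 and letting the operator preserve degree. By (1),
$$S=R(F),\qquad A=\rho(\mathcal R)=\varphi(S)$$
are graded subalgebras.

The first lemma removes the need for a basis of $F$.

**Lemma 1.** If the natural map $\iota:A*\mathcal V\langle X\rangle\to\mathcal R$ is injective, then so is $\varphi$.

*Proof.* Let $F_d^r$ be the span of the monomials of degree $d$ with at most $r$ occurrences of $R$. Put $F_d^{-1}=0$.

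A monomial is a product of generators and of elements $R(m)$, where $m$ is a monomial. If none of its factors is a generator, repeated use of (1) rewrites it as $R(b)$, with fewer occurrences of $R$ in each monomial of $b$. Hence every $f\in F_d^r$ can be written
$$f=R(b)+\bar c,\qquad b\in F_d^{r-1}.$$
Here $\bar c$ is the image of an element $c\in S*\mathcal V\langle X\rangle$ of degree $d$ lying in the ideal $(X)$.

Suppose $\varphi(f)=0$. We show $f=0$ by induction on $d$, and for fixed $d$ by induction on $r$. Since $\iota$ is injective,
$$\rho\varphi(b)+(\varphi*\mathrm{id})(c)=0\quad\text{in }A*\mathcal V\langle X\rangle=A\oplus(X).$$
So both summands vanish. As $\rho$ is injective, $\varphi(b)=0$. Thus $b=0$ by induction on $r$.

By induction on $d$, the kernel $N$ of $S\to A$ lies in degrees $\ge d$. The kernel of $\varphi*\mathrm{id}$ is the ideal generated by $N$. Multiplication raises degree, so the degree $d$ part of that ideal lies in $N\subseteq S$. Hence $c\in S\cap(X)=0$. ∎

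Let $Y$ be a copy of $X$, with $y$ corresponding to $x$.

**Lemma 2.** There are degree-preserving algebra homomorphisms
$$\varepsilon_n:\mathcal R\to B_n*\mathcal V\langle Y\rangle$$
such that $\varepsilon_n(x)=y$, $\varepsilon_n(A)\subseteq B_n$, and the kernels of $\varepsilon_n|_A$ form a decreasing chain with zero intersection.

*Proof in weight 1.* Let $\pi$ be the endomorphism of $B$ given by $x_1\mapsto0$ and $x_{j+1}\mapsto x_j$. Induction on expressions shows that every $a\in\mathcal R$ satisfies
$$a_n\in B_n,\qquad \pi(a_1)=0,\qquad\pi(a_{n+1})=a_n.\tag{3}$$
Let $\varepsilon_n(a)$ be $a_{n+1}$, with each $x_{n+1}$ renamed $y$. The assertions follow from (3) and the definition of $\rho$.

*Proof in weight 0.* For $N>n$, define $e_{n,N}:\mathcal R\to B_n*\mathcal V\langle Y\rangle$ by sending $x_N$ to $y$ and the other $x_j$ with $j>n$ to zero. Only finitely many terms survive, because each element of $\mathcal R$ has bounded degree.

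We have $e_{n,N}(x)=x_1+\dots+x_n+y$. The element $e_{n,N}(\rho a)$ is obtained from $e_{n,N}(a)$ by dividing each component by $i+eN$. Here $i$ is the sum of its subscripts and $e$ is its degree in $Y$.

By induction on expressions, $e_{n,N}(a)$ stays in a fixed finite-dimensional space. Its coordinates are rational functions of $N$, regular at $N=\infty$. Evaluation at $\infty$ therefore defines a homomorphism $e_n$.

In $e_n(\rho a)$ all components with $e>0$ vanish. So on $A$, the map $e_n$ simply sets $x_j=0$ for $j>n$. To obtain $\varepsilon_n$, compose $e_n$ with the automorphism that fixes $B_n$ and sends $y$ to $y-x_1-\dots-x_n$. ∎

**Condition (E) implies freeness.** Let $0\ne w\in A*\mathcal V\langle X\rangle$ be homogeneous of degree $d$. It comes from a degree $d$ element $w'\ne0$ of $A'*\mathcal V\langle X\rangle$, for some finitely generated graded subalgebra $A'\subseteq A$.

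The part of $A'$ in degrees $\le d$ is finite-dimensional. By Lemma 2, $\varepsilon_n$ is injective on it for large $n$. Put $C=\varepsilon_n(A')$. The kernel of $A'\to C$ lies in degrees $>d$, so $w'$ has nonzero image in $C*\mathcal V\langle Y\rangle$. By (E), its image in $B_n*\mathcal V\langle Y\rangle$ is nonzero. That image is $\varepsilon_n(\iota w)$. Thus $\iota$ is injective, and Lemma 1 applies.

**Verification of (E).** Write $C_+=K1\oplus C$. For associative algebras,
$$(C*\mathcal V\langle Y\rangle)_+=\bigoplus_{m\ge0}C_+\otimes(KY\otimes C_+)^{\otimes m}.$$
For commutative associative algebras it is $C_+[Y]$. Both constructions preserve injections.

Now let $\mathcal V$ be a nontrivial Schreier variety. Choose a homogeneous set $T\subset C$ lifting a basis of $C/C^2$. Let $D$ be the subalgebra of $\mathcal V\langle Z\sqcup Y\rangle$ generated by $C$ and $Y$. The set $T\sqcup Y$ generates $D$. It is linearly independent modulo $D^2$, as one sees by setting $Y=0$ and by setting $Z=0$. So $D$ is free of rank $|T|+|Y|$.

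A surjective endomorphism of a finitely generated free algebra is injective. Indeed, for every $m$ it induces a bijection on the finite-dimensional quotient by the part of degree $>m$. Hence the composite
$$\mathcal V\langle T\sqcup Y\rangle\twoheadrightarrow C*\mathcal V\langle Y\rangle\to D$$
is bijective. This gives (E) and completes part 1.

**Part 3.** Expand $\varphi(f)_n$, with one summation index for each occurrence of $R$. Group the terms by the set of distinct values of these indices. This gives
$$\varphi(f)_n=\sum_{j=0}^k\ \sum_{n>t_1>\dots>t_j\ge1}f_j(X_n,X_{t_1},\dots,X_{t_j}),$$
where $X_t=(x_t)_{x\in X}$ and the $\mathcal V$-polynomials $f_j$ do not depend on $n$.

If entry $k+1$ vanishes, so do all earlier entries, by (3). Taking $n=1,\dots,k+1$ in turn gives $f_0=\dots=f_k=0$. Hence $\varphi(f)=0$, and so $f=0$. ∎

## 3. Proof of Theorem A, part 2

Let $\mathcal V$ be the variety of Poisson algebras, with $\operatorname{char}K=0$ and weight 1. We verify the hypothesis of Lemma 1 directly.

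### Step 1. The commutative algebra $A_+$ is a polynomial ring

Work with sequences in $B_+$. Put $\nu=\rho(1)=(0,1,2,\dots)$ and $H=A_+[\nu]$. The element $\nu$ has zero bracket with everything.

The endomorphism $\tau:(a_n)\mapsto(\pi a_{n+1})$ fixes $A_+$ and sends $\nu$ to $\nu+1$. Applying $(\tau-1)^j$ to a relation of degree $j$ in $\nu$ shows that its leading coefficient is zero. Thus $\nu$ is transcendental over $A_+$.

Next we claim
$$\rho(\mathcal R_+[\nu])\subseteq H.\tag{4}$$
The operator $\rho$ preserves $K[\nu]$ and raises the degree in $\nu$ by one. For $a\in\mathcal R$ and $q\in K[\nu]$, identity (1) gives
$$\rho(a\rho(q))=\rho(a)\rho(q)-\rho\big((\rho a+a)q\big).$$
So (4) follows by induction on the degree in $\nu$.

For $m\ge0$, define a Poisson homomorphism $\kappa_m:B_+\to B_+\otimes B_+$ by $x_j\mapsto x_j\otimes1$ for $j\le m$ and $x_{m+j}\mapsto1\otimes x_j$ for $j\geq 1$. We claim that each $a\in\mathcal R$ has a tensor $\sum_i h_i\otimes b_i\in A_+\otimes\mathcal R_+[\nu]$ such that
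$$\kappa_m(a_{m+n})=\sum_i(h_i)_{m+1}\otimes(b_i)_n\qquad(m\ge0,\ n\ge1).\tag{5}$$
Such a tensor is determined by its entries, so it is unique.

For $a=x$, take $1\otimes x$. The property is preserved by linear combinations, products and brackets. Splitting a partial sum after its $m$-th term shows that $\rho a$ has the tensor
$$\rho a\otimes1+\sum_i h_i\otimes\rho b_i,$$
which lies in $A_+\otimes H$ by (4). This proves the claim.

Restricting to $A$ and setting $\nu=0$, we obtain a graded unital algebra homomorphism $\Delta:A_+\to A_+\otimes A_+$. For $a\in A$,
$$\Delta a\in a\otimes1+1\otimes a+A\otimes A.$$
The first term is found by putting $n=1$ in (5). The second is found by setting the letters of the first tensor factor to zero and using (3).

We finish with the classical Hopf–Leray argument. Choose a homogeneous set $T$ lifting a basis of $A/(A\cdot A)$, where $\cdot$ is the commutative product. Then $T$ generates $A_+$. For $t\in T$, let $\ell_t$ be the corresponding coordinate functional, vanishing on $K+A\cdot A$. The map $\partial_t=(\ell_t\otimes\mathrm{id})\Delta$ is a derivation. It sends $t$ to 1 and kills every other $t'\in T$ with $\deg t'\le\deg t$.

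Suppose there is a nonzero homogeneous polynomial relation among the elements of $T$, and take one of least degree. Let $t$ have maximal degree among the variables occurring in it. Applying $\partial_t$ shows that its partial derivative in $t$ is a relation. This derivative is nonzero and has smaller degree, a contradiction. Hence $A_+=K[T]$.

### Step 2. A spanning set for the coproduct

For a totally ordered set $T$, put
$$W_T=\operatorname{Sym}(KT)\otimes KX,\qquad P(T)=K[T]\otimes\operatorname{Sym}(\operatorname{Lie}W_T),$$
where $\operatorname{Lie}$ denotes the free Lie algebra. Bigrade $P(T)$ by $(r,s)$. Here $r$ is the number of Lie factors, and $s$ is the total degree in the copies of $\operatorname{Sym}(KT)$ inside $W_T$.

Order the set $T$ of Step 1. For $t_1\le\dots\le t_s$, send
$$t_1\cdots t_s\otimes x\longmapsto\{t_1,\{\dots,\{t_s,x\}\dots\}\}.\tag{6}$$
Extending by brackets and products gives a map $\psi:P(T)\to(A*\mathcal V\langle X\rangle)_+$.

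This map is onto. Its image $J$ is a commutative subalgebra containing $A$ and $X$. To see that $J$ is closed under brackets, it suffices to show $\{t,l\}\in J$ for $t\in T$ and each Lie monomial $l$ in the elements (6). For $c\in K[T]$ we have
$$\operatorname{ad}c=\sum_t\frac{\partial c}{\partial t}\operatorname{ad}t,\qquad[\operatorname{ad}t,\operatorname{ad}t']=\operatorname{ad}\{t,t'\},\qquad[\operatorname{ad}t,c]=\{t,c\}.$$
These rules reorder any string of operators $\operatorname{ad}t$, at the cost of shorter strings with coefficients in $K[T]$. This settles monomials of length one. If $l=\{l_1,l_2\}$, induction and the Leibniz rule give $\{J,l_i\}\subseteq J$. The Jacobi identity then gives $\{t,l\}\in J$.

### Step 3. Injectivity

Let $0\ne w\in P(T)$, and choose a finite $T_0\subseteq T$ with $w\in P(T_0)$. We show that $\varepsilon_n\iota\psi(w)\ne0$ for large $n$. Since $\psi$ is onto, this proves that $\iota$ is injective.

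Let $U$ be an ordered basis of the free Lie algebra on the $x_j$ with $j\le n$. Then $(B_n)_+=K[U]$. By Lazard elimination, the free Lie algebra on these letters and $Y$ is the direct sum of $KU$ and the free Lie algebra on $\mathcal U(KU)\otimes KY$, where $\mathcal U$ denotes the enveloping algebra. By the Poincaré–Birkhoff–Witt theorem, rule (6) therefore identifies
$$(B_n*\mathcal V\langle Y\rangle)_+=P(U).$$

The kernels of $\varepsilon_n$ on $K[T_0]$ form a decreasing chain of prime ideals with zero intersection. As $K[T_0]$ has finite Krull dimension, they are eventually zero. Fix such an $n$, and let $E=K(U)$. By the Jacobian criterion, the $E$-linear map
$$d:ET_0\to EU,\qquad t\mapsto\sum_{u\in U}\frac{\partial\varepsilon_n(t)}{\partial u}\otimes u$$
is injective, and hence split. By functoriality it induces an injection
$$d_*:P(T_0)\subseteq E\otimes\operatorname{Sym}(\operatorname{Lie}W_{T_0})\longrightarrow E\otimes\operatorname{Sym}(\operatorname{Lie}W_U).$$

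We compare $d_*$ with $\varepsilon_n\iota\psi$. The latter sends $t_1\cdots t_s\otimes x$ to $dt_1\cdots dt_s\otimes y$ plus terms of bidegree $(1,s')$ with $s'<s$.

Let $I\subset P(U)$ be the part with $r\ge1$. By the Leibniz rule, $I\cdot I$ is a Poisson ideal and the bracket on $I/(I\cdot I)$ is $K[U]$-bilinear. Consequently, on elements of bidegree $(r,s)$, the map $\varepsilon_n\iota\psi$ equals $d_*$ plus terms of bidegree $(r',s')$, where either $r'>r$, or $r'=r$ and $s'<s$.

Among the nonzero components of $w$, choose $w_{r,s}$ with $r$ minimal and then $s$ maximal. The $(r,s)$ component of $\varepsilon_n\iota\psi(w)$ is $d_*(w_{r,s})\ne0$. ∎

## 4. Proof of Theorem B

**Part 1.** The hypotheses force $k\ge2$. In either model, each entry or component of $\rho(h)$ is a linear combination of values of $h$. Hence $\varphi(\mu(R(h),y))=0$. We construct an RB $\mathcal V$-algebra in which this expression is nonzero.

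First we find an RB $\mathcal V$-algebra $G$, elements $x^i\in G$, and a linear functional $\ell$ such that, for every product,
$$\ell\big(R(a)b+aR(b)+\theta ab\big)=0,\qquad\ell(h(x))=1.\tag{7}$$
In weight 0, take $G=\mathcal V\langle x^1,\dots,x^k\rangle$ with $R=0$.

In weight 1, take the standard algebra on $x^1,\dots,x^k$. It suffices to prove $\rho(h)\notin A^2$, where $A^2$ is the span of all products of two elements of $A$. We can then take $\ell=\ell'\rho$, with $\ell'(A^2)=0$ and $\ell'(\rho h)=1$.

We use Naslund's lemma [N, §2.2]. It says that if the indicator function of $j_1=\dots=j_k$ on $\{1,\dots,n\}^k$ is a sum of $r$ products $f(j_I)g(j_{I^c})$, then $r\ge n$. Here $I$ is a nonempty proper subset of $\{1,\dots,k\}$ that may depend on the summand.

Suppose $\rho(h)$ is a finite sum of products $ab$ with $a,b\in A$. By the multigrading, we may assume that in each summand $a$ is multilinear in the $x^i$ with $i$ in some nonempty proper subset $I$, and $b$ is multilinear in the others.

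In entry $n+1$, take the component multilinear in $x^1_{j_1},\dots,x^k_{j_k}$. Erase the subscripts, and apply a fixed functional taking the value 1 on $h$. The left side becomes the indicator of the diagonal. The spaces of multilinear polynomials are finite-dimensional. Expanding in bases of these spaces turns the right side into a sum of products $f(j_I)g(j_{I^c})$, whose number is bounded independently of $n$. This contradicts Naslund's lemma for large $n$, so (7) can be arranged.

Let $D$ be the quotient of $\mathcal V\langle z,y^1,\dots,y^m\rangle$ by the part of degree at least 2 in $z$. On $G\times D$ define
$$R'(g,e)=(Rg,\ell(g)z).$$
This is an RB operator: in the second coordinate both sides of (1) vanish, because $zz=0$ and (7) holds. Substitute $(x^i,0)$ for $x^i$ and $(0,y^j)$ for $y^j$. The second coordinate of $\mu(R'(h),y)$ is $\mu(z,y)\ne0$.

**Part 2.** Theorem A gives freeness for the two stated varieties. For any other $\mathcal V$ we find $h$ and $\mu$ as in part 1.

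Suppose first that there are multilinear non-identities $f,g$, in disjoint variables, such that $fg$ is an identity. If $zg$ is not an identity, take $h=f$ and $\mu=zg$. Otherwise take $h=g$ and $\mu=yz$.

Now suppose no such $f,g$ exist. Then $\mathcal V$ is $T$-prime: its ideal of identities contains a product of two $T$-ideals only if it contains one of them. Every proper nontrivial $T$-prime variety of associative algebras has a central polynomial (Kemer; see [Be]). This is a non-identity $h$ such that $hy-yh$ is an identity. After linearization we may take $h$ multilinear.

Take $\mu=zy-yz$. If this were an identity, $\mathcal V$ would be a proper subvariety of commutative algebras. It would then satisfy $x^1\cdots x^n=0$ for some $n$, contrary to the absence of $f,g$. So part 1 applies. ∎

Part 1 also shows that freeness fails for left Leibniz algebras. Take $h=x^1x^2+x^2x^1$ and $\mu=zy$.

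## 5. Proof of Theorem C

From now on, $F$ is the free RB group on $X$ and $\varphi:F\to\mathcal G$ is the canonical surjection. Put $A=\rho(\mathcal G)$, which is a subgroup by (2). Let $L\le\mathcal G$ be the subgroup generated by $X$; it is free on $X$. Let $\Gamma_n\le\Gamma$ be generated by the $x_j$ with $j\le n$.

The multiplicative version of (3) holds, with $\pi(x_1)=1$. So if $1\ne a\in A$, then $1\ne a_n\in\Gamma_{n-1}$ for all large $n$. Since $\Gamma_n=\Gamma_{n-1}*\langle x_n:x\in X\rangle$, every nonempty alternating product of nontrivial elements of $A$ and $L$ is nontrivial. The group $\langle A,L\rangle$ is closed under $\rho$. Therefore
$$\mathcal G=A*L.\tag{8}$$

Let $\sigma$ be the shift of sequences, $(\sigma a)_n=a_{n+1}$. It is a homomorphism, and
$$\sigma(\rho a)=a\,\rho(a).\tag{9}$$
In particular $\rho$ is injective. Every element of $A$ has first entry 1. Hence $\sigma$ is injective on $A$, and
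$$\sigma^ju\in A\text{ for all }j\ge0\quad\Longrightarrow\quad u=1.\tag{10}$$

The next lemma is the main step. Its minimal-relation argument is modelled on those of Ostrowski and Karr in differential and difference algebra.

**Lemma 3.** Let $Q\le A$, put $\tilde Q=\langle Q,L\rangle=Q*L$, and assume $\sigma(Q)\subseteq\tilde Q$. Let $t\in A\setminus Q$ satisfy $\sigma(t)=gt$ with $g\in\tilde Q$. Then the map $Q*\mathbb Z\to A$ sending the generator of $\mathbb Z$ to $t$ is injective.

*Proof.* Consider expressions
$$v=t^{e_1}q_1t^{e_2}\cdots q_{m-1}t^{e_m},\qquad m\ge1,\quad e_i=\pm1,\quad q_i\in Q.$$
Call one *reduced* if $q_i\ne1$ whenever $e_i=-e_{i+1}$. Call it *bad* if it is reduced and its value lies in $Q$. It suffices to show that there are no bad expressions.

Take a bad expression with $m$ minimal. Since $t\notin Q$, we have $m\ge2$. Put $\alpha_i=(1-e_i)/2$ and $\beta_i=(1+e_i)/2$, so that
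$$\sigma(t^{e_i})=g^{\beta_i}t^{e_i}g^{-\alpha_i}.$$
Apply $\sigma$ to $v$ and remove the outer powers of $g$. This gives
$$v'=t^{e_1}c_1t^{e_2}\cdots c_{m-1}t^{e_m}\in\tilde Q,\qquad c_i=g^{-\alpha_i}\sigma(q_i)g^{\beta_{i+1}}\in\tilde Q.$$
If $e_i=-e_{i+1}$, then $c_i$ is conjugate to $\sigma(q_i)$, so $c_i\ne1$.

We claim that every $c_i$ lies in $Q$. Otherwise, cut $v'$ at all the $c_i$ outside $Q$, obtaining
$$v'=s_0d_1s_1\cdots d_rs_r,\qquad r\ge1,\quad d_j\in\tilde Q\setminus Q.$$
Each $s_j$ is a reduced expression shorter than $v$. By minimality, $s_j\in A\setminus Q$. By (8), $\mathcal G$ is the amalgamated product $A*_Q\tilde Q$. Its normal form theorem gives $v'\notin\tilde Q$, a contradiction.

Thus $v'$ is again a bad expression of minimal length, with the same signs, and we can repeat the argument indefinitely. Write $\alpha=\alpha_1$ and $\beta=\beta_2$. We obtain elements $q^{(j)}\in Q$ with
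$$q^{(0)}=q_1,\qquad q^{(j+1)}=g^{-\alpha}\sigma(q^{(j)})g^\beta.$$
The elements $u_j=t^{-\alpha}q^{(j)}t^\beta$ lie in $A$ and satisfy $\sigma u_j=u_{j+1}$. By (10),
$$t^{-\alpha}q_1t^\beta=1.$$
If $\alpha\ne\beta$, this gives $t\in Q$. If $\alpha=\beta$, then $e_1=-e_2$ and $q_1=1$. Both conclusions are impossible. ∎

**Freeness.** Well-order the terms in $X$ so that shorter terms come first. Let $g_\gamma\in F$ be their values, and put
$$S_\gamma=\langle R(g_\delta):\delta<\gamma\rangle,\qquad F_\gamma=\langle S_\gamma,X\rangle.$$
Then $g_\gamma\in F_\gamma$, and the $F_\gamma$ exhaust $F$.

The set $\{h\in F_\gamma:R(h)\in S_\gamma\}$ is a $\circ$-subgroup containing all $g_\delta$ with $\delta<\gamma$. Its image under $R$ is therefore all of $S_\gamma$. Hence
$$S_\gamma\subseteq R(F_\gamma).\tag{11}$$

We prove by induction that $\varphi$ is injective on $F_\gamma$, and that the $S_\gamma$ are free with an increasing chain of bases. The initial and limit steps are immediate.

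For the successor step put $Q=\varphi(S_\gamma)$, $g=\varphi(g_\gamma)$ and $t=\rho(g)$. By (9) and (11), $\sigma Q\subseteq\tilde Q$. Also $\sigma t=gt$ with $g\in\tilde Q$. There are two cases.

* Suppose $t\in Q$. By (11), $t=\rho\varphi(h)$ for some $h\in F_\gamma$ with $R(h)\in S_\gamma$. Injectivity of $\rho$ and the induction hypothesis give $g_\gamma=h$. Hence $S_{\gamma+1}=S_\gamma$.
* Suppose $t\notin Q$. By the induction hypothesis, Lemma 3 and (8), the composite $S_\gamma*\mathbb Z*L\twoheadrightarrow F_{\gamma+1}\to\mathcal G$ is injective. So $\varphi$ is injective on $F_{\gamma+1}$, and $R(g_\gamma)$ extends the basis of $S_\gamma$.

Thus $\varphi$ is an isomorphism and $A$ is a free group. By (8), $(\mathcal G,\cdot)$ is free. So is $(\mathcal G,\circ)$, which $\rho$ maps isomorphically onto $A$.

**The entry $k+1$.** Let $w$ be a term as in the theorem. Let $Q\le A$ be generated by the values of its $k$ subterms $R(\cdot)$. The value of $w$ lies in $\tilde Q$, and $\sigma Q\subseteq\tilde Q$ by (9).

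Put $N_n=\{q\in Q:q_n=1\}$. Then $Q=N_1\supseteq N_2\supseteq\cdots$, and the intersection is trivial. Taking the $n$-th entry maps $\tilde Q=Q*L$ onto a copy of $(Q/N_n)*L$ in $\Gamma_n$. The kernel is the normal closure $\langle\!\langle N_n\rangle\!\rangle$ in $\tilde Q$. Hence
$$N_{n+1}=\{q\in Q:\sigma q\in\langle\!\langle N_n\rangle\!\rangle\}.$$
So if two consecutive terms of the chain agree, all later terms agree with them. The chain therefore decreases strictly until it reaches 1.

Each $Q/N_n$ embeds in $\Gamma$, so it is free of rank at most $k$. Free groups of finite rank are Hopfian, so each strict step raises this rank. It starts at 0, and hence $N_{k+1}=1$. Taking entry $k+1$ is thus injective on $\tilde Q$. ∎

## 6. Proof of Corollary D

**Residual finiteness.** Let $1\ne a\in\mathcal G$, and choose $n$ with $a_n\ne1$. Free groups are residually finite $p$-groups. So some homomorphism $\Gamma\to P$ to a finite $p$-group does not kill $a_n$. Partial products make $P^n$ an RB group. Taking the first $n$ entries gives an RB homomorphism $\mathcal G\to P^n$ that does not kill $a$.

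**Word problem.** Let a term be given by a circuit of size $s$, so that subterms may be shared. By Theorem C and (3), it is enough to test entry $s+1$.

Compute entries $1,\dots,s+1$ of every gate and of its inverse, using $\rho(a)_{n+1}=a_n\rho(a)_n$. This gives a straight-line program with $O(s^2)$ rules for the required word in $\Gamma$. Number the letters that occur and replace the $i$-th by $b^iab^{-i}$. This embeds the group they generate in the free group on $a,b$, and the program keeps polynomial size.

Lohrey [Lo] proved that triviality of a word given by a straight-line program is decidable in polynomial time in a free group of fixed finite rank. This proves the claim for RB groups.

**Skew braces.** Every skew brace $C$ embeds in the skew brace of an RB group [BG2]. Explicitly, take $(C,\cdot)\rtimes(C,\circ)$, where $h$ acts by $b\mapsto h^{-1}(h\circ b)$. Put $R(a,h)=(1,\bar h\circ a)$, where $\bar h$ is the $\circ$-inverse. The embedding is $a\mapsto(a,1)$.

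If $C$ is the free skew brace on $X$, this embedding factors through the skew brace homomorphism $C\to\mathcal G$ fixing $X$, because $\mathcal G$ is the free RB group. So $C$ embeds in $(\mathcal G,\cdot,\circ)$.

Residual finiteness of $p$-power order passes to $C$. Both groups of $C$ are free by the Nielsen–Schreier theorem. Finally, the formulas for $\circ$ and its inverse turn a skew brace term into an RB circuit of linear size, so the algorithm above applies. ∎
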